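\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{LE}[theorem]{Lemma}
\newtheorem{CO}[theorem]{Corollary}
\newtheorem{CN}[theorem]{Conjecture}
\newtheorem{DE}[theorem]{Definition}
\newtheorem{claim}{Claim}
\newcommand{\1}{\mathbf{1}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\cZ}{\mathbb Z}
\newcommand{\cR}{\mathbb R}
\newcommand{\zL}{\mathcal L}
\DeclareMathOperator{\cnt}{cnt}

\title{Packing dijoins with bounded additive loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $D$ be a digraph with nonnegative integer arc weights and minimum dicut weight $\tau$. Woodall conjectured that $\tau$ dijoins can be packed when all weights are one; for general weights this is false. We prove that $\tau-10(h-2)^2$ dijoins can always be packed, where $h$ is the number of source and sink components of $D$. Thus, for every fixed $h$, Woodall's conjecture and its weighted version hold up to an additive constant, whatever the size, weights and connectivity of $D$. We also pack $\tau-\binom{\rho-1}{2}$ dijoins, where $\rho$ is the imbalance parameter of Abdi, Cornu\'ejols and Zlatin. This recovers their theorem for $\rho\leq 2$ and is sharp for $\rho=3$. Finally, we show that there is no loss at all if every arc has weight at least $3|V|^8$. The results have consequences for head-disjoint orientations of hypergraphs and for the denominators of optimal packings.
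\end{abstract}

\section{Introduction}

Let $D=(V,A)$ be a digraph that is connected as an undirected graph but not strongly connected, and let $w\in\cZ_{\geq0}^A$. Call $U\subseteq V$ \emph{closed} if $\emptyset\neq U\neq V$ and $\delta^-(U)=\emptyset$. A \emph{dicut} is a set $\delta^+(U)$ with $U$ closed, and a \emph{dijoin} is an arc set that meets all dicuts. A \emph{packing} is a list of dijoins in which each arc $a$ appears at most $w_a$ times. Write $\tau=\tau(D,w)$ for the minimum weight of a dicut and $\nu(D,w)$ for the maximum size of a packing. Clearly $\nu\leq\tau$, and we assume throughout that $\tau\geq1$.

\begin{CN}[Woodall \cite{Woodall}]\label{woodall}
$\nu(D,\1)=\tau(D,\1)$ for every digraph $D$.
\end{CN}

Edmonds and Giles \cite{EG} conjectured the same equality for all $w$, and Schrijver \cite{Sch80} refuted this. The equality does hold if $D$ has a single source component or a single sink component, by Edmonds' branching theorem \cite{Edmonds73}. More generally, it holds if every source component reaches every sink component \cite{FY,Sch82}. Other exact results assume, for instance, that $D$ is chordal \cite{CLR-chordal}, or that $\tau$ is a prime power and $D$ is highly connected \cite{Meszaros}.

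For arbitrary digraphs, Cornu\'ejols, Liu and Ravi \cite{CLR} found $\lfloor\tau/6\rfloor$ disjoint dijoins when $w=\1$. Their ratio improves with the edge-connectivity, but stays below $1/2$. Abdi, Cornu\'ejols, Liu and Silina \cite{ACLS} reach the full value $\tau$ by allowing negative or $p$-adic multiplicities; see also \cite{GH,LS}.

In this paper, we keep the multiplicities nonnegative and integral, and bound the difference $\tau-\nu$. Let $h(D)\geq2$ be the number of strong components of $D$ that have no entering arc or no leaving arc. For an acyclic digraph, this is the number of sources and sinks.

\begin{theorem}\label{main}
For every weighted digraph $(D,w)$, we have $\nu(D,w)\geq\tau-10\,(h(D)-2)^2$.
\end{theorem}

Our second bound permits any number of sources and sinks. For $v\in V$, let $\mu_v\in\{0,\ldots,\tau-1\}$ be the residue of $w(\delta^+(v))-w(\delta^-(v))$ modulo $\tau$. Following Abdi, Cornu\'ejols and Zlatin \cite{ACZ}, let $\rho:=\frac1\tau\sum_v\mu_v$, which is an integer. They proved that $\nu=\tau$ if $\rho\leq2$, and also if $\rho=\tau=3$ and $w=\1$. We read $\binom{\rho-1}{2}$ as $0$ when $\rho\leq 2$.

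\begin{theorem}\label{rho}
For every weighted digraph $(D,w)$, we have $\nu(D,w)\geq\tau-\binom{\rho-1}{2}$.
\end{theorem}

The loss disappears if no arc is light.

\begin{theorem}\label{heavy}
If $w_a\geq 3|V|^8$ for all $a\in A$, then $\nu(D,w)=\tau$.
\end{theorem}

Some loss is unavoidable in Theorems \ref{main} and \ref{rho}, even for large $\tau$, and Theorem \ref{heavy} fails if arcs of weight zero are allowed; see \S\ref{sec:example}. We do not settle Conjecture \ref{woodall}. In particular, the two additive bounds say nothing once $h$ and $\rho$ are both much larger than $\sqrt\tau$.

\subsection{Three applications}

\paragraph{Woodall's conjecture.} Theorems \ref{main} and \ref{rho} immediately give an asymptotic form of the conjecture and of its weighted version, with no assumption on connectivity.

\begin{CO}
As $\tau\to\infty$, we have $\nu=(1-o(1))\tau$ for weighted digraphs with $\min\{h,\rho\}=o(\sqrt\tau)$.
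\end{CO}

\paragraph{Hypergraph orientations.} An \emph{orientation} of a hypergraph picks a head in every hyperedge. It is \emph{strongly connected} if every nonempty proper node set $X$ contains the head of some hyperedge not contained in $X$. Orientations are \emph{head-disjoint} if no two of them agree on any hyperedge. Let $d(X):=\sum(|E\cap X|:E\not\subseteq X)$, where $E$ ranges over the hyperedges. B\'erczi and Chandrasekaran conjectured that the bound below can be replaced by $\tau$ (see \cite{ACLS}).

\begin{CO}\label{hyper}
Consider a $\tau$-uniform hypergraph with $d(X)\geq\tau$ for every nonempty proper node set $X$, and let $\rho:=\frac1\tau\sum_v(\deg(v)\bmod\tau)$. Then it has $\tau-\binom{\rho-1}2$ head-disjoint strongly connected orientations.
\end{CO}

\paragraph{Denominators.} The dijoin packing linear program with unit weights has a $p$-adic optimal solution for every prime $p$ \cite{ACLS}. We show that every denominator beyond a polynomial threshold is attainable.

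\begin{CO}\label{denominators}
For every integer $k\geq3|V|^8$, the dijoin packing linear program of $(D,\1)$ has an optimal solution with entries in $\frac1k\cZ$. In particular, for every prime $p$ it has a $p$-adic optimal solution with common denominator at most $3p|V|^8$.
\end{CO}

\subsection{Links, and proof overview of Theorem \ref{main}}

We work with acyclic digraphs and unit capacities.

\begin{DE}[instance, tight]
A \emph{$\tau$-instance} is a pair $(D,C)$, where $D=(V,A)$ is a connected acyclic digraph with at least two nodes, $C\subseteq A$, and every dicut contains at least $\tau$ arcs of $C$. A dicut is \emph{tight} if it contains exactly $\tau$ arcs of $C$. A dijoin is \emph{tight} if it lies in $C$ and meets every tight dicut exactly once.
\end{DE}

Let $S$ and $T$ be the sets of sources and sinks, and call the nodes of $S\cup T$ \emph{hubs}. Write $p\preceq q$ if $D$ has a dipath from $p$ to $q$, possibly of length zero. A closed set that contains $q$ contains every $p\preceq q$.

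By deleting arcs from $C$ and contracting tight dicuts, we reach instances in which every arc of $C$ is incident with a hub. Only boundedly many of the resulting pieces cause a loss. Such a piece can still have arbitrarily many nodes, so rounding down a fractional packing is of no use. The key idea is to describe dijoins at the level of the hubs.

\begin{DE}[link]
A \emph{link} is a set of one or two arcs of $C$, together with an ordered pair of hubs called its \emph{label}, of one of the following types. Here $u,\sigma\in S$ and $v,t\in T$, while $x,y$ are not hubs.
\begin{enumerate}
\item[(i)] $\{(u,v)\}$ with label $(u,v)$;
\item[(ii)] $\{(u,x)\}$ with label $(u,\sigma)$, where $\sigma\preceq x$;
\item[(iii)] $\{(y,v)\}$ with label $(t,v)$, where $y\preceq t$;
\item[(iv)] $\{(u,x),(y,v)\}$ with label $(u,v)$, where $y\preceq x$.
\end{enumerate}
A label $(a,b)$ \emph{leaves} $U$ if $a\in U$ and $b\notin U$. A family of links is \emph{connecting} if every closed set is left by one of their labels.
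\end{DE}

The links of a connecting family together form a dijoin, and each link may be replaced by any other link with the same label. The first key lemma says that these links need never overlap.

\begin{LE}[Link Lemma]\label{link}
Suppose every arc of $C$ is incident with a hub. Then every dijoin $J\subseteq C$ contains a connecting family of pairwise arc-disjoint links. Their labels are distinct, and none is of the form $(a,a)$.
\end{LE}

A two-arc link joins an arc at a source to an arc at a sink. Hence a fractional packing of dijoins yields a fractional matching in a \emph{bipartite} graph, whose edges carry fewer than $h^2$ labels. The second key lemma rounds this matching. Write $\alpha^+:=\max\{\alpha,0\}$.

\begin{LE}[Rounding Lemma]\label{rounding}
Let $z$ be a fractional matching of a bipartite multigraph whose edge set is partitioned into $E_1,\ldots,E_\ell$. Then some matching $M$ satisfies
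$\sum_i\big(\lfloor z(E_i)\rfloor-|M\cap E_i|\big)^+\leq4\ell$.
\end{LE}

\paragraph{Outline of the paper.} We prove the Link Lemma in \S\ref{sec:link}, the Rounding Lemma in \S\ref{sec:rounding}, and Theorem \ref{main} in \S\ref{sec:main}. Theorems \ref{rho} and \ref{heavy} are proved in \S\ref{sec:div}, which is independent of those three sections. The applications and an example are in \S\ref{sec:apps}.

Several ingredients come from earlier work. Composing dijoins along tight dicuts, and studying them through their degree vectors, follows \cite{ACLS,ACZ}; the matroid used in \S\ref{sec:div} is essentially that of \cite{ACZ}. Grandoni and Zenklusen \cite{GZ} used a ham-sandwich type theorem to merge matchings under several budgets, and \S\ref{sec:rounding} builds on that idea. Splitting a matroid along tight sets is the refinement step of \cite{LOSZ}.

\section{Proof of the Link Lemma}\label{sec:link}

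We first record two properties of links.

\begin{LE}\label{basic}
Let $L$ be a link with label $(a,b)$.
\begin{enumerate}
\item If $(a,b)$ leaves a closed set $U$, then $L$ has an arc in $\delta^+(U)$. Hence the union of a connecting family is a dijoin.
\item The link $L$ has one arc at $a$ if $a\in S$, one arc at $b$ if $b\in T$, and no other incidence with a hub.
\end{enumerate}
\end{LE}
\begin{proof}
Part (2), and part (1) for type (i), are immediate. For type (ii), $\sigma\notin U$ forces $x\notin U$. For type (iii), $t\in U$ forces $y\in U$. For type (iv), either $x\notin U$ and $(u,x)\in\delta^+(U)$, or $x\in U$, so that $y\in U$ and $(y,v)\in\delta^+(U)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{link}]
We first allow the links to overlap.

\begin{claim}
The family of all links contained in $J$ is connecting.
\end{claim}
\begin{proof}[Proof of Claim]
Suppose that none of their labels leaves the closed set $U$. Let $X$ consist of the hubs in $U$, together with the heads of the arcs of $J$ whose tails are in $U\cap S$. Let $U':=\{p:p\preceq x\text{ for some }x\in X\}$.

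We show that $U'$ and $U$ contain the same hubs. Every hub of $X$ lies in $U$, as otherwise the label of a link of type (i) would leave $U$. Every sink of $U'$ is in $X$, and hence in $U$. Now let $\sigma\in U'$ be a source, say $\sigma\preceq x\in X$. If $x$ is a hub, then $x\in U$ and so $\sigma\in U$. Otherwise $(u,x)\in J$ for some $u\in U\cap S$. The label $(u,\sigma)$ of type (ii) does not leave $U$, so again $\sigma\in U$.

As $U$ contains a source and misses a sink, $U'$ is closed. Thus $J$ has an arc $(y,v)\in\delta^+(U')$. By the definition of $X$, the node $y$ is not a source. Therefore $v$ is a sink, and $v\notin U$. Choose $x\in X$ with $y\preceq x$. If $x$ is a hub, then it is a sink in $U$, and the label $(x,v)$ of type (iii) leaves $U$. Otherwise $(u,x)\in J$ for some $u\in U\cap S$, and the label $(u,v)$ of type (iv) leaves $U$. Either case is a contradiction.
\end{proof}

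Choose a connecting family $\zL$ of links in $J$ with as few links of type (iv) as possible and, subject to this, with as few links as possible. Its labels are distinct, and none has the form $(a,a)$. A \emph{witness} for $L\in\zL$ is a closed set left by the label of $L$ and by no other label of $\zL$. By minimality, every member of $\zL$ has a witness.

\begin{claim}\label{witness}
Suppose $L\in\zL$ contains an arc $(u,x)$, where $u\in S$ and $x$ is not a hub. For every sink $t\succeq x$, there is a witness $U$ for $L$ with $u\in U$ and $t\notin U$.
\end{claim}
\begin{proof}[Proof of Claim]
The label of $L$ starts at $u$, so every witness contains $u$. If $L$ has type (ii), then every witness misses $\sigma$, and so misses $t$, because $\sigma\preceq x\preceq t$.

Otherwise $L=\{(u,x),(y,v)\}$ has type (iv). Replace $L$ by the link $\{(y,v)\}$ with label $(t,v)$, which is valid as $y\preceq x\preceq t$. The new family has fewer links of type (iv), so some closed set $U$ is left by none of its labels. Then $U$ is a witness for $L$, and in particular $v\notin U$. As $(t,v)$ does not leave $U$, we have $t\notin U$.
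\end{proof}

Suppose that distinct $L,L'\in\zL$ share an arc. An arc from a source to a sink lies in only one link, so the shared arc has exactly one end at a hub. Reversing all arcs and labels exchanges types (ii) and (iii), and replaces closed sets by their complements. We may therefore assume that the shared arc is $(u,x)$ with $u\in S$. Let the two labels be $(u,b)$ and $(u,b')$, and fix a sink $t\succeq x$.

By Claim \ref{witness}, there are witnesses $U$ for $L$ and $U'$ for $L'$ that both contain $u$ and miss $t$. As $(u,b')$ does not leave $U$, we have $b'\in U$. Similarly $b\in U'$. The set $U\cup U'$ is closed since it misses $t$, so it is left by a label of $\zL$. That label leaves $U$ or $U'$, and hence is $(u,b)$ or $(u,b')$. This contradicts $b,b'\in U\cup U'$.
\end{proof}

\section{Proof of the Rounding Lemma}\label{sec:rounding}

We use the Hobby--Rice theorem \cite{HR}: for integrable functions $f_1,\ldots,f_\ell$ on an interval, there is a piecewise constant function $\varepsilon$ with values $\pm1$ and at most $\ell$ jumps such that $\int\varepsilon f_i=0$ for all $i$.

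\begin{LE}\label{halving}
Take a list of $2q$ matchings, and let $n_i$ be the total number of their edges in $E_i$, counted with multiplicity. Then there is a list of $q$ matchings whose corresponding totals $n'_i$ satisfy $\sum_i(n_i/2-n_i')^+\leq2\ell$.
\end{LE}
\begin{proof}
Group the matchings into $q$ ordered pairs. Keeping two copies of each common edge, the union of a pair consists of alternating paths and cycles. List all these components one after another, each in its natural order, to obtain a sequence $e_1,\ldots,e_N$ of edge copies. Let $s_k:=1$ if $e_k$ comes from the first matching of its pair, and $s_k:=-1$ otherwise.

Define $f_i$ on $[k-1,k)$ to be $s_k$ if $e_k\in E_i$, and $0$ otherwise. Take $\varepsilon$ from the Hobby--Rice theorem, and let $\theta_k\in[0,1]$ be the measure of the part of $[k-1,k)$ on which $\varepsilon=s_k$. Then $\sum(\theta_k:e_k\in E_i)=n_i/2$ for all $i$.

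Mark $e_k$ if $[k-1,k)$ contains a jump of $\varepsilon$. In each cycle with a marked copy, also mark the first copy. At most $2\ell$ copies are marked, and $\theta_k\in\{0,1\}$ for all the others. Keep the unmarked copies with $\theta_k=1$.

Consider two unmarked copies from the same pair that share a node. They are consecutive, or they are the first and last copies of a cycle with no marks. So they have the same value of $\varepsilon$ and opposite values of $s$, and only one is kept. Thus each pair yields a matching. Finally, $\sum_i(n_i/2-n'_i)^+$ is at most the sum of $\theta_k$ over the marked copies.
\end{proof}

\begin{proof}[Proof of Lemma \ref{rounding}]
Choose $N$ so that $2^N$ exceeds the number of edges. By K\H{o}nig's edge-colouring theorem, $\lfloor2^Nz\rfloor$ is the sum of the incidence vectors of $2^N$ matchings. Apply Lemma \ref{halving} $N$ times, ending with a single matching $M$.

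For the list of $2^j$ matchings, let $a^j_i$ be the average number of edges in $E_i$ per matching. Then $\sum_i(z(E_i)-a^N_i)<1$, and $\sum_i(a_i^j-a_i^{j-1})^+\leq2\ell/2^{j-1}$ for $j\geq1$. Summing, we get $\sum_i(z(E_i)-|M\cap E_i|)^+<4\ell+1$. The lemma follows because the sum it bounds is an integer.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

Contract the strong components of $D$. Then replace each remaining arc $a$ by $w_a+1$ parallel arcs, and put $w_a$ of them in $C$. This gives a $\tau$-instance with $h(D)$ hubs, so it suffices to prove the following stronger statement.

\begin{theorem}
Every $\tau$-instance $(D,C)$ with $h$ hubs has at least $\tau-10(h-2)^2$ pairwise disjoint tight dijoins.
\end{theorem}
\begin{proof}
We use induction on $|V|+|C|$.

\paragraph{One source or one sink.} By symmetry, suppose $r$ is the only source, so that every closed set contains $r$. Form a digraph from $C$ and $\tau$ copies of the reverse of every arc of $A$. At least $\tau$ of its arcs leave each proper node set containing $r$. By \cite{Edmonds73}, it has $\tau$ disjoint spanning arborescences rooted at $r$. No reverse arc leaves a closed set, so their intersections with $C$ are $\tau$ disjoint dijoins. These are necessarily tight.

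\paragraph{A superfluous arc.} If some $a\in C$ lies in no tight dicut, then $(D,C\setminus a)$ is a $\tau$-instance. Its tight dijoins are tight for $(D,C)$, so we are done by induction.

\paragraph{A nontrivial tight dicut.} Suppose $\delta^+(U)$ is tight and $1<|U|<|V|-1$. Obtain $D_1$ by shrinking $U$ to a source, and $D_2$ by shrinking $V\setminus U$ to a sink. With the surviving arcs of $C$, both are smaller $\tau$-instances. Their numbers of hubs satisfy $h_1,h_2\geq2$ and $(h_1-2)+(h_2-2)=h-2$.

By induction, $D_i$ has at least $\tau-10(h_i-2)^2$ disjoint tight dijoins, each using exactly one of the $\tau$ arcs of $C\cap\delta^+(U)$. Hence at least
$$\tau-10(h_1-2)^2-10(h_2-2)^2\geq\tau-10(h-2)^2$$
of these arcs are used on both sides. For each such arc, let $J$ be the union of the two dijoins that contain it. The sets $J$ are pairwise disjoint, and we show that each is a tight dijoin.

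Let $W$ be closed. If $W\cap U=\emptyset$ or $W\cup U=V$, then $\delta^+(W)$ is a dicut of $D_1$ or $D_2$, and there is nothing to prove. Otherwise $\delta^+(W\cup U)$ is a dicut of $D_1$, $\delta^+(W\cap U)$ is a dicut of $D_2$, and
$$\1_{\delta^+(W)}+\1_{\delta^+(U)}=\1_{\delta^+(W\cup U)}+\1_{\delta^+(W\cap U)}.$$
This gives $|J\cap\delta^+(W)|\geq1+1-1=1$. If $\delta^+(W)$ is tight, then so are both dicuts on the right, and equality holds.

\paragraph{The remaining case.} Now $|S|,|T|\geq2$, every tight dicut is the set of arcs at a hub, and every arc of $C$ is incident with a hub. The number of possible labels $(a,b)$ with $a\neq b$ is at most
$$\ell:=|S|(|S|-1)+|T|(|T|-1)+|S||T|\leq h^2-3h+4\leq2(h-2)^2,$$
where we used $|S||T|\geq2(h-2)$ and $h\geq4$.

By the Lucchesi--Younger theorem \cite{LY} and blocking duality (see \cite[Chapters 55--56]{Sch03}), dijoins pack fractionally. That is, there are weights $y_J>0$ on some dijoins $J\subseteq C$, with total $\tau$, such that each arc carries weight at most $1$. Each such $J$ is tight, as a tight dicut has only $\tau$ arcs of $C$. Let $\zL_J$ be the family given by the Link Lemma, and let $\Lambda_J$ be its set of labels. The union of $\zL_J$ is a dijoin contained in $J$, so it is tight too. For each label $\lambda$, let $n_\lambda:=\sum(y_J:\lambda\in\Lambda_J)$.

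First we round the label sets. By Carath\'eodory's theorem in $\cR^\ell$, the vector $(n_\lambda)$ is a nonnegative combination of at most $\ell+1$ of the vectors $\1_{\Lambda_J}$, with coefficients summing to $\tau$. Round these coefficients down. Their fractional parts sum to an integer less than $\ell+1$. So we obtain a list $J_1,\ldots,J_q$, possibly with repetitions, in which $q\geq\tau-\ell$ and each label $\lambda$ lies in at most $\lfloor n_\lambda\rfloor$ of the sets $\Lambda_{J_i}$.

Next we round the links. Build a bipartite multigraph with the arcs of $C$ that leave a source on one side, and the other arcs of $C$ on the other side. Each link occurring in some $\zL_J$ gives an edge. A link with two arcs joins them, and a link with one arc joins it to a new private node. The links within each $\zL_J$ are disjoint, so $z_L:=\sum(y_J:L\in\zL_J)$ defines a fractional matching. Its total on the links with label $\lambda$ is $n_\lambda$. The Rounding Lemma gives a family $M$ of disjoint links, $m_\lambda$ of them with label $\lambda$, such that
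$$\sum_\lambda(\lfloor n_\lambda\rfloor-m_\lambda)^+\leq4\ell.$$

After discarding at most $4\ell$ entries of the list, each label $\lambda$ lies in at most $m_\lambda$ of the remaining sets $\Lambda_{J_i}$. For each remaining $i$ and each $\lambda\in\Lambda_{J_i}$, select a link of $M$ with label $\lambda$, never using a link twice. Let $J_i'$ be the union of the links selected for $i$.

By Lemma \ref{basic}(1), $J'_i$ is a dijoin. By Lemma \ref{basic}(2), it has the same degree at every hub as the union of $\zL_{J_i}$, so it is tight. We have found at least $\tau-5\ell\geq\tau-10(h-2)^2$ disjoint tight dijoins.
\end{proof}

\section{Divergences, and proofs of Theorems \ref{rho} and \ref{heavy}}\label{sec:div}

For $y\in\cR^A$, define $\partial y\in\cR^V$ by $\partial y(v):=y(\delta^+(v))-y(\delta^-(v))$. If $U$ is closed, then $\partial y(U)=y(\delta^+(U))$. Let $d:=\partial w$, $b^0:=\lfloor d/\tau\rfloor$, and
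$$K:=\big\{b\in\cR^V: b(V)=0;\ b(U)\geq1\text{ for all closed }U;\ b^0\leq b\leq\lceil d/\tau\rceil\big\}.$$
Then $d/\tau\in K$. Call $y\in\cZ^A_{\geq0}$ \emph{good} if $\partial y\in K$. The support of a good vector is a dijoin, so good vectors whose sum is at most $w$ yield a packing.

We use the following standard facts; see \cite{Frank,Sch03}. A polyhedron $P$ has the \emph{integer decomposition property} if, for all $k\geq1$, every integer point of $kP$ is a sum of $k$ integer points of $P$.
\begin{enumerate}
\item[(F1)] Since the closed sets form a crossing family, $K$ is an integral base polytope \cite{FT}. Integral base polytopes have the integer decomposition property.
\item[(F2)] If $K'$ is an integral base polytope and $c\in\cZ^A_{\geq0}$, then the polytope $\{y:\0\leq y\leq c,\ \partial y\in K'\}$ is integral \cite{EG}.
\item[(F3)] Summing the coordinates of a matroid base polytope over the classes of a partition gives an integral base polytope, whose integer points are the images of bases.
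\item[(F4)] Let $b\in\cZ^V$ with $b(V)=0$. The polyhedron $\{y\geq\0:\partial y=b\}$ is nonempty if and only if $b(U)\geq0$ for all closed $U$. It has the integer decomposition property, and it remains integral under integer upper bounds.
\item[(F5)] A set $X$ in a matroid is a union of $k$ independent sets if and only if $|G|\leq k\,r(G)$ for all $G\subseteq X$. It contains $k$ disjoint bases of $X$ if and only if $|X\setminus G|\geq k(r(X)-r(G))$ for all $G\subseteq X$.
\end{enumerate}

\subsection{Refining a matroid}

A \emph{$k$-matroid} is a matroid whose ground set is a disjoint union of $k$ bases. A $k$-matroid of rank $r$ is \emph{irreducible} if $|F|<k\,r(F)$ whenever $0<r(F)<r$. Write $\varphi(r):=\binom{r-1}2$. For integers $a,c\geq1$, we have
\begin{equation}\label{phi}
\varphi(a+c)-\varphi(a)-\varphi(c)=ac-1\geq a-1.
\end{equation}

If a $k$-matroid $N$ is not irreducible, choose $F$ with $0<r(F)<r$ and $|F|=k\,r(F)$. Then $N|F$ and $N/F$ are $k$-matroids, and every base of their direct sum is a base of $N$. We call this \emph{splitting} $N$. Removing a base may destroy the partition into bases, but the next lemma shows that it can be repaired cheaply.

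\begin{LE}\label{repair}
Let $k\geq2$. Let $N$ be an irreducible $k$-matroid of rank $r\geq1$, and let $X$ be the complement of a base. If $N|X$ is not a $(k-1)$-matroid of rank $r$, then there are $Z\subseteq X$ and $(k-1)$-matroids $N_1,N_2$, on complementary subsets of $X$, such that:
\begin{enumerate}
\item their ranks $r_1,r_2$ are positive and sum to $r$;
\item $|Z|\leq r_1-1$;
\item every base of $N_1\oplus N_2$ disjoint from $Z$ is a base of $N$.
\end{enumerate}
\end{LE}
\begin{proof}
Note that $|X|=(k-1)r$. Choose $F\subseteq X$ to maximize $e:=|F|-(k-1)r(F)$. By (F5), we have $e>0$. Hence $r_1:=r(F)$ satisfies $0<r_1<r$, and irreducibility gives $e\leq r_1-1$. Let $r_2:=r-r_1$.

By the choice of $F$, we have $|F\setminus G|\geq(k-1)(r_1-r(G))$ for $G\subseteq F$, and $|G|\leq(k-1)r_{N/F}(G)$ for $G\subseteq X\setminus F$. By (F5), $F$ contains $k-1$ disjoint bases of $N|F$, and $X\setminus F$ is a disjoint union of $k-1$ independent sets of $N/F$. Let $Z$ consist of the $e$ elements of $F$ outside these bases, and let $N_1:=N|(F\setminus Z)$.

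Let $N_2$ be the matroid on $(X\setminus F)\cup Z$ in which $I$ is independent if $|I|\leq r_2$ and $I\setminus Z$ is independent in $N/F$. Its ground set has $(k-1)r_2$ elements. So the elements of $Z$ can be distributed to complete the $k-1$ independent sets above to bases of $N_2$. Finally, a base of $N_2$ that avoids $Z$ is a base of $N/F$, which gives (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{rho}]
By (F1), $K-b^0$ is the base polytope of a matroid of rank $\rho$ on $V$. Replace each $v$ by $\mu_v$ parallel elements, called the \emph{tokens at $v$}, to obtain a matroid $M$ on a set $E$. For $Q\subseteq E$, let $\cnt(Q)\in\cZ^V$ count the tokens of $Q$ at each node. Then $b^0+\cnt(Q)\in K$ for every base $Q$ of $M$. As $d/\tau\in K$, the vector $\frac1\tau\1$ lies in the base polytope of $M$. So $M$ is a $\tau$-matroid, by (F5).

For $k=\tau,\ldots,1$ in turn, we maintain a vector $w^k\in\cZ_{\geq0}^A$, token sets $E_k$ and $W$, and a direct sum $M_k$ of $k$-matroids on $E_k$. The summands are called \emph{blocks}, and their ranks $r_i$ are positive and sum to $\rho$. The invariants are:
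\begin{enumerate}
\item[(a)] $\partial w^k=k\,b^0+\cnt(E_k)$;
\item[(b)] every base of $M_k$ disjoint from $W$ is a base of $M$;
\item[(c)] $|W|+\sum_i\varphi(r_i)\leq\varphi(\rho)$.
\end{enumerate}
Initially $w^\tau=w$, $E_\tau=E$, $M_\tau=M$ and $W=\emptyset$. If $\rho=0$, there are no blocks.

At stage $k$, first split blocks until all are irreducible. This preserves the invariants, by \eqref{phi}. By (a), the vector $\partial(w^k/k)-b^0$ equals $\frac1k\cnt(E_k)$, which is the image of a point in the base polytope of $M_k$. By (F2) and (F3), there are a base $Q_k$ of $M_k$ and an integer vector $y^k$ with
$$\0\leq y^k\leq w^k,\qquad\partial y^k=b^0+\cnt(Q_k).$$
If $k\geq2$, let $w^{k-1}:=w^k-y^k$ and $E_{k-1}:=E_k\setminus Q_k$, so that (a) holds. Restrict each block to $E_{k-1}$. Whenever the result is not a $(k-1)$-matroid of the same rank, replace it by $N_1$ and $N_2$ from Lemma \ref{repair}, and add $Z$ to $W$. This preserves (b), and it preserves (c) by \eqref{phi}.

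The sets $Q_k$ are pairwise disjoint and $W$ only grows. So at most $\varphi(\rho)$ of them meet the final set $W$. For every other $k$, the vector $y^k$ is good, by (b). Since $\sum_ky^k\leq w$, the theorem follows.
\end{proof}

\subsection{Absorbing the remainder}

For Theorem \ref{heavy}, we set aside many good vectors with one common divergence, and use their sum to absorb the error made in rounding a fractional packing.

We may contract strong components, merge parallel arcs, and lower every weight exceeding $\tau$ to $\tau$. Thus $D$ has $n\geq2$ nodes and $m\leq n^2/2$ arcs, and $3n^8\leq w_a\leq\tau$ for every arc $a$. Define $K$ for this instance, and let $R:=2n$. The next lemma is a variant of the observation in \cite[\S3]{ACLS} that any arc can be used with any feasible degree vector.

\begin{LE}\label{realize}
For every integer point $b\in K$ and every arc $a$, there is a good vector $y\leq R\1$ with $\partial y=b$ and $y_a\geq1$.
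\end{LE}
\begin{proof}
The vector $b':=b-\partial\1_a$ is nonnegative on closed sets, so (F4) gives $y'\geq\0$ with $\partial y'=b'$. Let $x:=w/\tau\leq\1$. The positive entries of $b'-\partial x$ sum to at most $n/2+1$.

Decompose $y'-x$ into paths and cycles that agree with it in sign on every arc, the paths having total value at most $n/2+1$. Discard the cycles, and add the paths to $x$. The result lies between $x$ and $y'$ in each coordinate, has divergence $b'$, and has entries at most $n/2+2$. By (F4), there is a nonnegative integer vector with divergence $b'$ and entries at most $\lceil n/2\rceil+2$. Add $\1_a$ to it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{heavy}]
Let $q:=m^2R\leq n^5/2$ and $\Gamma:=2qn\leq n^6$. We subtract good vectors from $w$, keeping a remainder $w'$ and a counter $k$ such that $e:=\partial w'\in kK$. Initially $w'=w$ and $k=\tau$. For an inequality $\alpha^\top b\geq\beta$ in the definition of $K$, its \emph{slack} is $\alpha^\top e-k\beta$.

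\paragraph{Removing small slacks.} Suppose some inequality has slack strictly between $0$ and $\Gamma$. By (F1), $e$ is a sum of $k$ integer points of $K$, and one of them, say $b$, satisfies this inequality strictly. Subtract from $w'$ a vector with divergence $b$ given by Lemma \ref{realize}, and decrease $k$ by one. No slack increases, and the chosen slack decreases.

Repeat until the chosen slack is zero. At that point, the dimension of the smallest face of $K$ containing $e/k$ has dropped. Hence, after at most $n\Gamma$ steps in total, every slack is zero or at least $\Gamma$. Throughout these steps,
$$k\geq3n^8-n\Gamma\geq2q\qquad\text{and}\qquad w'_a\geq3n^8-n\Gamma R\geq qR\quad\text{for all }a\in A.$$

\paragraph{The absorber.} Let $b^\star$ be an integer point in the smallest face of $K$ containing $e/k$. For each arc $a$, take $y^a$ from Lemma \ref{realize} for $b^\star$ and $a$. Let $g:=mR\sum_ay^a$. Then $\partial g=qb^\star$ and $mR\1\leq g\leq qR\1\leq w'$.

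We claim that $e-qb^\star\in(k-q)K$. Inequalities with slack zero are tight at $b^\star$. Consider one with slack $\gamma\geq\Gamma$. Two points of $K$ differ by at most $1$ in each coordinate, so $\alpha^\top b^\star-\beta\leq\gamma/k+n$. Therefore $q(\alpha^\top b^\star-\beta)\leq\gamma/2+qn\leq\gamma$, which proves the claim.

\paragraph{Rounding and absorbing.} By the claim, (F2) and Carath\'eodory's theorem, $w'-g$ is a nonnegative combination of at most $m+1$ good vectors, with coefficients summing to $k-q$. Rounding the coefficients down writes $w'-g$ as a sum of $k-q-k'$ good vectors and an integer vector $f\geq\0$, where $0\leq k'\leq m$ and $\partial f\in k'K$.

By (F1) and Lemma \ref{realize}, there are good vectors $z^1,\ldots,z^{k'}\leq R\1$ whose divergences sum to $\partial f$. The vector $g+f-\sum_jz^j$ is nonnegative because $g\geq mR\1$, and its divergence is $qb^\star$. By (F4), it is a sum of $q$ good vectors. So $w'$ is a sum of $(k-q-k')+k'+q=k$ good vectors, and $w$ is a sum of $\tau$ good vectors.
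\end{proof}

\section{Proofs of the applications}\label{sec:apps}

\subsection{Orientations and denominators}

\begin{proof}[Proof of Corollary \ref{hyper}]
Add a sink $t_E$ for every hyperedge $E$, with an arc of weight one from each node of $E$ to $t_E$. By hypothesis, the minimum dicut of this digraph has size $\tau$. Each sink has in-degree $\tau$, so the parameter $\rho$ is as stated.

The proof of Theorem \ref{rho} yields $\tau-\binom{\rho-1}2$ good vectors with sum at most $\1$. A good vector has divergence $-1$ at each $t_E$, so it selects one head in each hyperedge. The resulting orientations are head-disjoint. For a nonempty proper node set $X$ of the hypergraph, the set $X\cup\{t_E:E\subseteq X\}$ is closed. Each good vector therefore uses an arc $(v,t_E)$ with $v\in X$ and $E\not\subseteq X$, so its orientation is strongly connected.
\end{proof}

\begin{proof}[Proof of Corollary \ref{denominators}]
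Apply Theorem \ref{heavy} to $w=k\1$, and divide the multiplicities by $k$. For the second statement, let $k$ be the least power of $p$ that is at least $3|V|^8$.
\end{proof}

\subsection{An example and a conjecture}\label{sec:example}

Schrijver's counterexample \cite{Sch80} is an acyclic digraph with three sources and three sinks. Its arcs of weight one form three disjoint alternating paths of length three, its other arcs have weight zero, and $\tau=2$. As noted in \cite{ACLS}, it has no $p$-adic packing of value $2$ for any odd prime $p$.

Multiplying its weights by $3^j$ therefore gives weighted digraphs with $\tau=2\cdot3^j$, $h=6$, $\rho=3$ and $\nu<\tau$. So Theorem \ref{main} needs a positive loss, and Theorem \ref{rho} is attained for $\rho=3$, at arbitrarily large values of $\tau$. The same digraphs show that the hypothesis of Theorem \ref{heavy} cannot be weakened to require only that the \emph{nonzero} weights be large.

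We do not know whether the loss must grow with $h$ or $\rho$. Since one source suffices for equality however many sinks there are, the following seems a natural next step.

\begin{CN}
There is a function $f$ such that $\nu(D,w)\geq\tau(D,w)-f(s)$ for every weighted digraph with at most $s$ source components.
\end{CN}

\end{document}
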